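\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{\mathbb{A}}
\newcommand\bB{\mathbb{B}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}

\begin{document}

\title[Schauder estimates for backward SPDEs]{Schauder estimates for backward stochastic partial differential equations with random coefficients and their application to McKean--Vlasov equations with common noise}
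\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schauder estimates and unique solvability for super-parabolic backward stochastic partial differential equations and systems on $\bR^d$. All coefficients may be random and merely measurable in time, and the equation may contain the gradient of the martingale integrand. The estimates hold in mean square and, for bounded data, almost surely, with no loss of regularity. In the almost sure estimate, the coefficient of that gradient needs one more derivative than the leading coefficient, and we show that this is sharp. The proof adapts an idea of Choi and Ryu: the frequency localized subspaces of $L_\infty(\bR^d)$ are renormed so that a maximum principle holds on each of them. As an application, we prove weak existence and uniqueness for McKean--Vlasov equations with common noise whose drift and diffusion coefficients are only H\"older continuous in the state and may all depend on the conditional law through H\"older kernels.
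\end{abstract}

\maketitle

\section{Introduction}

Schauder estimates are the standard route to classical solutions of parabolic equations. If the coefficients are uniformly elliptic, measurable in $t$, and of class $C^\gamma$ in $x$ with $0<\gamma<1$, then the solution of $-\partial_tu=a^{ij}D_{ij}u+f$, $u(T)=g$, satisfies
\begin{equation}\label{eq_det}
\sup_{t\le T}\|u(t)\|_{C^{\gamma+2}}\le N\Big(\|g\|_{C^{\gamma+2}}+\sup_{t\le T}\|f(t)\|_{C^\gamma}\Big);
\end{equation}
see \cite{Br69,Lo00}. When the coefficients are adapted to a Wiener process $W$, this equation is replaced by the backward stochastic partial differential equation (BSPDE)
\begin{equation}\label{eq_main}
\begin{gathered}
-du=\big(\cL(u,v)+f\big)\,dt-v^l\,dW^l_t,\qquad u(T)=g,\\
\cL(u,v):=a^{ij}D_{ij}u+b^iD_iu+cu+\sigma^{il}D_iv^l+q^lv^l,
\end{gathered}
\end{equation}
for a pair $(u,v)$ of adapted random fields on $[0,T]\times\bR^d$. It is called super-parabolic if $2a-\sigma\sigma^T\ge\nu I$ for some $\nu>0$. Such equations arise in non-Markovian control \cite{Pe92}, as adjoints of filtering equations \cite{Zh92}, and in mean field games with common noise \cite{CDLL19}. The term $\sigma^{il}D_iv^l$ is present as soon as $W$ drives the state as well as the coefficients.

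The theory of \eqref{eq_main} in Sobolev spaces is well developed. Du and Meng \cite{DM10} treated the $L_2$ scale, and Du, Qiu, and Tang \cite{DQT12} obtained an $L_p$ theory. Much less is known in H\"older spaces. Tang and Wei \cite{TW16} proved Schauder estimates by regarding $u$ and $v$ as functions of $x$ with values in spaces of square integrable processes. Their proof uses heat potentials, their leading coefficient is deterministic, and their equation does not contain $Dv$. Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL19} handled constant $a$ and $\sigma$, for which a random translation removes $Dv$. Zhao \cite{Zh22} allowed random coefficients, without $Dv$, and used their Malliavin differentiability to control $v$. For forward equations, a H\"older theory with random coefficients was given by Du and Liu \cite{DL19}, after work of Mikulevicius \cite{Mi00}. As far as we know, the corresponding problem for \eqref{eq_main}, with random $a(t,x)$ and $\sigma(t,x)$, has remained open. We solve it here.

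The main obstacle is that $v$ is unbounded even for the simplest data. Take $\cL(u,v)=\Delta u$, $f=0$, a scalar $W$, and $g=\varphi(x)\operatorname{sgn}W_T$ with $\varphi\in C_c^\infty(\bR^d)$. Then
\[
v(t)=\Big(\frac{2}{\pi(T-t)}\Big)^{1/2}\exp\Big(-\frac{W_t^2}{2(T-t)}\Big)\,e^{(T-t)\Delta}\varphi .
\]
Hence the error made in freezing $\sigma$ cannot be estimated in a supremum norm. It\^o's formula does control $v$, but it is suited to Hilbert norms, which H\"older norms are not.

We resolve this with an idea of Choi and Ryu \cite{CR26}. The frequency localized maximum principle of Wang and Zhang \cite{WZ11} gives a damped differential inequality for the supremum norm of each Littlewood--Paley block $\Delta_ku$. It fails for the Laplacian; see \cite{Li13,CR26}. Choi and Ryu recovered it by replacing the supremum norm, at frequencies $|\xi|\approx2^k$, with a uniformly equivalent norm in which all frozen operators are dissipative at the rate $4^k$. This gave them Schauder estimates for time fractional equations without any use of a fundamental solution.

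Their norm is a supremum over heat semigroups and gives no information on $v$. We use instead an equivalent norm $\|h\|_k=\sup_y|h|_{k,y}$ that is a supremum of Hilbert norms. For coefficients independent of $x$ and for $k\ge1$, we show that the drift of $|\Delta_ku|_{k,y}^2$ is at least
\[
\kappa4^k|\Delta_ku|_{k,y}^2+\kappa|\Delta_kv|_{k,y}^2-2|\Delta_ku|_{k,y}|\Delta_kf|_{k,y},
\]
with $\kappa>0$ independent of $k$ and $y$. This yields a maximum principle for $\|\Delta_ku\|_k$ and a bound for $\Delta_kv$ at the same time. It holds for systems as well.

Two Schauder estimates follow. Theorem~\ref{thm_mean} is a mean square estimate in spaces of the type used in \cite{TW16}. It requires only that the coefficients be H\"older continuous in $x$. Theorem~\ref{thm_path} states that \eqref{eq_det} holds for \eqref{eq_main} almost surely, with essential suprema over $\omega$ on the right, provided that $\sigma$ and $q$ have one more derivative. Example~\ref{ex_sharp} shows that this requirement on $\sigma$ cannot be lowered.

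We apply the first estimate to the McKean--Vlasov equation with common noise
\begin{equation}\label{eq_mv}
\begin{gathered}
dX_t=b(t,X_t,\pi_t)\,dt+\sigma(t,X_t,\pi_t)\,dW_t+\rho(t,X_t,\pi_t)\,dB_t,\\
\pi_t=\operatorname{Law}(X_t\mid\cF^W_t),
\end{gathered}
\end{equation}
where $B$ is a second Wiener process and $\rho$ is nondegenerate. For $\sigma=0$, well-posedness with H\"older coefficients is due to Chaudru de Raynal and Frikha \cite{CF22}. With common noise, Kurtz and Xiong \cite{KX99} treated Lipschitz coefficients. Coghi and Gess \cite{CG19} proved uniqueness for the associated Fokker--Planck equation by duality with a BSPDE, for smooth coefficients. Hammersley, \v Si\v ska, and Szpruch \cite{HSS21} obtained weak solutions for continuous coefficients by conditioning on a larger $\sigma$-field. Their uniqueness theorem requires that $\sigma$ and $\rho$ do not depend on the measure and that the driftless equation be strongly well posed. Theorem~\ref{thm_mv} gives existence and uniqueness in law for \eqref{eq_mv} itself, for any positive H\"older exponent, with all three coefficients depending on both $x$ and $\pi$.

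Several other ingredients are borrowed. Uniformly local $L_2$ norms go back to Kato \cite{Ka75}, and Du and Liu \cite{DL19} derived Schauder estimates for forward equations from local energy estimates. Lemma~\ref{lem_comm} is a variant of standard paraproduct estimates \cite[Chapter 2]{BCD11}. Random translations are used as in Krylov \cite{Kr99}, and the duality method is that of \cite{Zh92,CG19}.

Section~\ref{sec_results} contains the definitions and the statements. The frequency localized maximum principle is proved in Section~\ref{sec_max}, the a priori estimates in Section~\ref{sec_apriori}, and solvability in Section~\ref{sec_solv}. Section~\ref{sec_mv} treats \eqref{eq_mv}.

We use the following notation. Repeated indices are summed, with $1\le i,j\le d$ and $1\le l\le m$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\hat h$ is the Fourier transform of $h$. The spectrum of $h$ is the support of $\hat h$. The filtration $(\cF_t)$ satisfies the usual conditions, $\bE_t=\bE[\,\cdot\mid\cF_t]$, and $W$ is an $m$-dimensional $(\cF_t)$-Wiener process with augmented natural filtration $(\cF_t^W)$. The functions $u$, $v^l$, $f$, $g$ take values in $\bR^n$, and the coefficients of $\cL$ are real $n\times n$ matrices. The time $T<\infty$ is fixed, and the value of a constant $N$ may differ between occurrences.

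\section{Main results}\label{sec_results}

\subsection{Preliminaries}

Fix an even real $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. Let $\hat\psi_0=\chi$ and $\hat\psi_k=\chi(2^{-k}\cdot)-\chi(2^{1-k}\cdot)$ for $k\ge1$. Then $\Delta_kh:=\psi_k*h$ has spectrum in $\cA_k$, where
\[
\cA_0=\{|\xi|\le2\},\qquad \cA_k=\{2^{k-1}\le|\xi|\le2^{k+1}\}\quad(k\ge1).
\]
For a Banach space $E$ and $\gamma>0$, let $\Lambda^\gamma(E)$ be the Banach space of bounded uniformly continuous $F:\bR^d\to E$ with
\begin{equation}\label{eq_zyg}
\|F\|_{\Lambda^\gamma(E)}:=\sup_{k\ge0}2^{k\gamma}\sup_x\|\Delta_kF(x)\|_E<\infty.
\end{equation}
For noninteger $\gamma$ this is $C^\gamma(\bR^d;E)$; see \cite{Am97}. If $E$ is finite dimensional, we write $\Lambda^\gamma$.

Let $L_p=L_p(\Omega,\cF_T)$. Let $\bS$ be the space of continuous adapted processes with $\|Y\|_\bS^2=\bE\sup_{t\le T}|Y_t|^2<\infty$, and let $\bH$ be the space of predictable processes in $L_2(\Omega\times(0,T))$. For $F\in\bH$, $\beta\in[0,1)$, and $\mu>0$, put
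\begin{gather*}
\|F\|_{\bH_\beta}^2=\bE\int_0^T(T-t)^\beta|F_t|^2dt,\qquad \|F\|_\bB=\operatorname*{ess\,sup}_{t,\omega}|F_t|,\\
[F]_\mu^2=\sup_{t\le T}\Big\|\mu\,\bE_t\int_t^Te^{-\mu(s-t)}|F_s|^2ds\Big\|_{L_\infty}.
\end{gather*}
The last two norms may be infinite. All three are monotone in $|F|$ and, by Fatou's lemma, lower semicontinuous on $\bH$. Hence they obey the triangle inequality for series and Bochner integrals in $\bH$.

We use \eqref{eq_zyg} with the norms of $\bH_\beta$, $\bB$, and $L_\infty$ as well. The spaces $\Lambda^\gamma(\bB)\subset\Lambda^\gamma(\bH)$ and $\Lambda^\gamma(L_\infty)\subset\Lambda^\gamma(L_2)$ are defined by finiteness of these norms. In the same way, $\cC^\gamma\subset\Lambda^\gamma(\bH)$ is defined by
\[
\|F\|_{\cC^\gamma}:=\sup_{k\ge0}2^{k\gamma}\sup_x\,[\Delta_kF(x)]_{4^k}<\infty.
\]
In $\cC^\gamma$, the $k$th block is averaged over its own parabolic time scale $4^{-k}$.

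\begin{lemma}\label{lem_norms}
(i) If $0<\mu\le\mu'$, then
\[
[F]_\mu\le[F]_{\mu'}\le(\mu'/\mu)^{1/2}[F]_\mu,\qquad [F]_\mu\le\|F\|_\bB,\qquad \|F\|_\bH\le e^{T/2}[F]_1.
\]
In particular, $\Lambda^\gamma(\bB)\subset\cC^\gamma\subset\Lambda^\gamma(\bH)$ continuously, and these spaces are complete.

(ii) Let $\|\cdot\|$ be one of $\|\cdot\|_{\bH_\beta}$, $\|\cdot\|_\bB$, $[\,\cdot\,]_\mu$. For a predictable field $F$ and a function $w\ge0$ on $\bR^d$,
\[
\Big\|\Big(\int w(x)|F(x)|^2dx\Big)^{1/2}\Big\|^2\le\int w(x)\|F(x)\|^2dx.
\]
\end{lemma}

\begin{proof}
The first inequality in (i) follows from the tower property and the identity
\[
\mu e^{-\mu r}=\frac{\mu}{\mu'}\,\mu'e^{-\mu'r}+\Big(1-\frac\mu{\mu'}\Big)\int_0^r\mu e^{-\mu s}\,\mu'e^{-\mu'(r-s)}ds.
\]
The other three are immediate from the definitions, and completeness follows from lower semicontinuity. Part (ii) is a consequence of Fubini's theorem.
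\end{proof}

Our solution space is
\[
\mathbf H^\gamma:=\big(\Lambda^{\gamma+2}(\bH)\cap\Lambda^{\gamma+1}(\bS)\big)\times\Lambda^{\gamma+1}(\bH).
\]
A pair $(u,v)\in\mathbf H^\gamma$ is a \emph{solution} of \eqref{eq_main} if, for each $x$, almost surely for all $t$,
\begin{equation}\label{eq_sol}
u(t,x)=g(x)+\int_t^T\big(\cL(u,v)+f\big)(s,x)\,ds-\int_t^Tv^l(s,x)\,dW^l_s.
\end{equation}
The derivatives in $x$ are taken in $\bH$.

Finally, let $\cH=L_2(\bR^d,\langle x\rangle^{-2d-2}dx)$, with values in a Euclidean space. Let $\cH_k$ be the closed subspace of functions with spectrum in $\cA_k$. Its elements are smooth.

\begin{remark}\label{rem_hilbert}
By Fubini's theorem, a bounded continuous map $\bR^d\to\bH$ defines a predictable element of $L_2(\Omega\times(0,T);\cH)$. This identification commutes with integration against Schwartz functions, and hence with $\Delta_k$ and $D$. If the drift in \eqref{eq_sol} belongs to $\Lambda^\gamma(\bH)$, then testing \eqref{eq_sol} against such functions shows that $u$ has a version which is an $\cH$-valued It\^o process with $\bE\sup_t\|u(t)\|_\cH^2<\infty$. For this version, $\Delta_ku$ is continuous in $(t,x)$. Therefore
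\[
\sup_{t\le T}\|u(t,\omega,\cdot)\|_{\Lambda^{\gamma+2}}\le\|u\|_{\Lambda^{\gamma+2}(\bB)}\qquad\text{almost surely.}
\]
Conversely, a predictable field whose $\Lambda^\gamma$ norm is bounded in $(t,\omega)$ belongs to $\Lambda^\gamma(\bB)$.
\end{remark}

\subsection{Statements of the main results}

For $\nu,K>0$, let $\bA_{\nu,K}$ be the set of constant arrays $(a^{ij},\sigma^{il})$ with entries bounded by $K$ such that
\begin{equation}\label{eq_parab}
2\xi_i\xi_j\,\zeta\cdot a^{ij}\zeta-\sum_{l}\big|\xi_i(\sigma^{il})^T\zeta\big|^2\ge\nu|\xi|^2|\zeta|^2,\qquad\xi\in\bR^d,\ \zeta\in\bR^n.
\end{equation}
This set is convex. For $n=1$, condition \eqref{eq_parab} is super-parabolicity.

Let $\phi(x)=c_d\langle x\rangle^{-d-1}$, normalized so that $\int\phi^2=1$. For $\varepsilon\in(0,1]$, $k\ge0$, and $y\in\bR^d$, define
\begin{gather*}
\phi_{k,y}(x)=(\varepsilon2^k)^{d/2}\phi\big(\varepsilon2^k(x-y)\big),\\
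|h|_{k,y}=\|\phi_{k,y}h\|_{L_2(\bR^d)},\qquad \|h\|_k=\sup_y|h|_{k,y}.
\end{gather*}
Each $|\cdot|_{k,y}$ is an equivalent Hilbert norm on $\cH$, with inner product $(\cdot,\cdot)_{k,y}$.

\begin{proposition}\label{prop_norm}
There exist $\varepsilon,\kappa\in(0,1)$ and $N$, depending only on $d,m,n,\nu,K$, such that the following hold for all $k\ge0$, $y\in\bR^d$, and $h,z^1,\dots,z^m\in\cH_k$.

(i) We have $|h(y)|\le N|h|_{k,y}$, and $\|h\|_k\le\|h\|_{L_\infty(\bR^d)}\le N\|h\|_k$.

(ii) For every $(a,\sigma)\in\bA_{\nu,K}$,
\begin{equation}\label{eq_diss}
\begin{split}
&2\big(h,a^{ij}D_{ij}h+\sigma^{il}D_iz^l\big)_{k,y}-|z|_{k,y}^2\\
&\qquad\le-\kappa\big(4^k|h|_{k,y}^2+|z|_{k,y}^2\big)+1_{\{k=0\}}|h|_{k,y}^2.
\end{split}
\end{equation}
\end{proposition}

From now on, $\varepsilon$ and $\kappa$ are these constants.

\begin{theorem}[Frequency localized maximum principle]\label{thm_freq}
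Let $\gamma>0$, $k\ge0$, and $\lambda\ge1_{\{k=0\}}$. Put $\mu=4^k+\lambda$ and $\theta=\kappa\mu/2$. Suppose that $(a,\sigma)$ is a predictable $\bA_{\nu,K}$-valued process independent of $x$, that $b=q=0$, and that $c=-\lambda I$. Let $(u,v)\in\mathbf H^\gamma$ solve \eqref{eq_main} with $f\in\Lambda^\gamma(\bH)$. Then, for every $y$, the process $R_t=|\Delta_ku(t)|_{k,y}^2$ satisfies $dR=Q\,dt+dM$, where $M$ is a martingale, $Q$ is integrable, and
\begin{equation}\label{eq_drift}
Q\ge2\theta R+\kappa|\Delta_kv|_{k,y}^2-2R^{1/2}|\Delta_kf|_{k,y}.
\end{equation}
Consequently, for each $t$, almost surely,
\begin{equation}\label{eq_cond}
\begin{split}
&|\Delta_ku(t)|_{k,y}^2+\kappa\,\bE_t\int_t^Te^{-\theta(s-t)}|\Delta_kv|_{k,y}^2\,ds\\
&\qquad\le\bE_t\Big[e^{-\theta(T-t)}|\Delta_kg|_{k,y}^2+\frac1\theta\int_t^Te^{-\theta(s-t)}|\Delta_kf|_{k,y}^2\,ds\Big].
\end{split}
\end{equation}
If the term containing $v$ is omitted, \eqref{eq_cond} also holds with $\|\cdot\|_k$ in place of $|\cdot|_{k,y}$.
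\end{theorem}

For coefficients depending on $x$, we impose the following condition.

\begin{assumption}[$\gamma$]\label{ass_coef}
The coefficients $a,b,c,\sigma,q$ are predictable fields. For all $(t,\omega)$, their $\Lambda^\gamma$ norms are at most $K$, and $(a,\sigma)(t,\omega,x)\in\bA_{\nu,K}$ for every $x$.
\end{assumption}

\begin{theorem}[Mean square Schauder estimate]\label{thm_mean}
Let $\gamma>0$, let Assumption~\ref{ass_coef} $(\gamma)$ hold, and let $f\in\Lambda^\gamma(\bH)$ and $g\in\Lambda^{\gamma+1}(L_2)$.

(i) Every solution $(u,v)\in\mathbf H^\gamma$ of \eqref{eq_main} satisfies, for $\beta\in[0,1)$,
\begin{equation}\label{eq_mean}
\|u\|_{\Lambda^{\gamma+2}(\bH_\beta)}+\|v\|_{\Lambda^{\gamma+1}(\bH_\beta)}\le N\big(\|f\|_{\Lambda^\gamma(\bH_\beta)}+\|g\|_{\Lambda^{\gamma+1-\beta}(L_2)}\big).
\end{equation}
For $\beta=0$, the right-hand side also bounds $\|u\|_{\Lambda^{\gamma+1}(\bS)}$. The constant $N$ depends only on $d,m,n,\gamma,\beta,\nu,K$, and an upper bound for $T$.

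(ii) If $(\cF_t)=(\cF_t^W)$, then \eqref{eq_main} has exactly one solution in $\mathbf H^\gamma$.
\end{theorem}

\begin{theorem}[Almost sure Schauder estimate]\label{thm_path}
Let $\gamma>0$, let Assumption~\ref{ass_coef} $(\gamma)$ hold, and let $(\cF_t)=(\cF^W_t)$. Suppose also that the $\Lambda^{\gamma+1}$ norms of $\sigma$ and $q$ are at most $K$ for all $(t,\omega)$. If $f\in\cC^\gamma$ and $g\in\Lambda^{\gamma+2}(L_\infty)$, then the solution of \eqref{eq_main} satisfies
\begin{equation}\label{eq_path}
\|u\|_{\Lambda^{\gamma+2}(\bB)}+\|v\|_{\cC^{\gamma+1}}\le N\big(\|f\|_{\cC^\gamma}+\|g\|_{\Lambda^{\gamma+2}(L_\infty)}\big),
\end{equation}
where $N=N(d,m,n,\gamma,\nu,K,T)$. In particular, almost surely,
\[
\sup_{t\le T}\|u(t)\|_{\Lambda^{\gamma+2}}\le N\Big(\operatorname*{ess\,sup}_{t,\omega}\|f(t)\|_{\Lambda^\gamma}+\operatorname*{ess\,sup}_\omega\|g\|_{\Lambda^{\gamma+2}}\Big).
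\]
\end{theorem}

To state the application, let $\gamma\in(0,1)$ and equip the set $\cP$ of probability measures on $\bR^d$ with the distance
\[
d_\gamma(\pi,\pi')=\sup\Big\{\int\varphi\,d(\pi-\pi'):\ \sup|\varphi|+[\varphi]_{C^\gamma}\le1\Big\}.
\]
This is the bounded Lipschitz distance for the metric $|x-y|^\gamma$. It is complete and separable, and it metrizes weak convergence.

A \emph{weak solution} of \eqref{eq_mv} consists of a filtered probability space, an $(m+d)$-dimensional Wiener process $(W,B)$ for that filtration, a continuous adapted process $X$, and an $(\cF^W_t)$-predictable $\cP$-valued process $\pi$ for which \eqref{eq_mv} holds on $[0,T]$.

\begin{theorem}\label{thm_mv}
Let $\gamma\in(0,1)$, and let $\Theta=(b,\sigma,\rho)$ be a Borel map from $[0,T]\times\bR^d\times\cP$ to $\bR^d\times\bR^{d\times m}\times\bR^{d\times d}$. Assume that $|\Theta|\le K$, $\rho\rho^T\ge\nu I$, and
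\[
|\Theta(t,x,\pi)-\Theta(t,x',\pi')|\le K\big(|x-x'|^\gamma+d_\gamma(\pi,\pi')\big).
\]
Then, for every initial law $\pi_0\in\cP$, equation \eqref{eq_mv} has a weak solution, and the law of $(X,W)$ is unique.
\end{theorem}

The continuity assumption holds, for instance, if $\Theta$ is a Lipschitz function of $\int G(x,y)\,\pi(dy)$ with $G\in C^\gamma(\bR^{2d})$. Solutions in the wider sense of \cite{HSS21}, where $\pi$ need not be adapted to $W$, are not considered here.

\section{A frequency localized maximum principle for BSPDEs}\label{sec_max}

\subsection{Auxiliary results}

We need Bernstein inequalities for the norms $|\cdot|_{k,y}$, with constants that do not depend on $\varepsilon$.

\begin{lemma}\label{lem_bern}
There is $N_0=N_0(d)\ge1$ such that, for $\varepsilon\in(0,1]$, $k\ge0$, $y\in\bR^d$, and $h\in\cH_k$,
\[
|Dh|_{k,y}\le N_02^k|h|_{k,y},\qquad |h(y)|\le N_0\varepsilon^{-d/2}|h|_{k,y}.
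\]
If $k\ge1$, then also $2^k|h|_{k,y}\le N_0|Dh|_{k,y}$.
\end{lemma}

\begin{proof}
For a Schwartz function $\Psi$, write $\Psi_k=2^{kd}\Psi(2^k\cdot)$. Since $\varepsilon\le1$, we have
\[
\phi_{k,y}(x)\le N(d)\langle2^kx'\rangle^{d+1}\phi_{k,y}(x-x').
\]
Young's inequality therefore gives
\begin{equation}\label{eq_young}
|\Psi_k*F|_{k,y}\le N(d,\Psi)|F|_{k,y},\qquad F\in\cH.
\end{equation}
Choose $\Psi$ with $\hat\Psi=1$ near $\{|\xi|\le2\}$. Then $h=\Psi_k*h$ and $Dh=2^k(D\Psi)_k*h$, so \eqref{eq_young} gives the first inequality. The second follows from the Cauchy--Schwarz inequality and
\[
\|\Psi_k(y-\cdot)/\phi_{k,y}\|_{L_2(\bR^d)}\le N\varepsilon^{-d/2}.
\]
For the third, choose Schwartz functions $\Psi^j$ with $\widehat{\Psi^j}(\xi)=-\mathrm i\xi_j/|\xi|^2$ near $\{1/2\le|\xi|\le2\}$. Then $2^kh=\Psi^j_k*D_jh$, and \eqref{eq_young} applies again.
\end{proof}

\begin{lemma}\label{lem_garding}
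There is $c_1=c_1(d,m,n,\nu,K)\in(0,1]$ such that, for $(a,\sigma)\in\bA_{\nu,K}$, $H\in W^2_2(\bR^d)$, and $Z^l\in W_2^1(\bR^d)$,
\[
2(H,a^{ij}D_{ij}H+\sigma^{il}D_iZ^l)-\|Z\|^2\le-c_1\big(\|DH\|^2+\|Z\|^2\big),
\]
where the norms and the inner product are those of $L_2(\bR^d)$.
\end{lemma}

\begin{proof}
Put $S(\xi)^2=\sum_l|\xi_i(\sigma^{il})^T\hat H(\xi)|^2$, so that $S\le N|\xi||\hat H|$. Apply \eqref{eq_parab} to the real and imaginary parts of $\hat H$. By Plancherel's theorem, the left-hand side is at most
\[
(2\pi)^{-d}\int\big(-\nu|\xi|^2|\hat H|^2-S^2+2S|\hat Z|-|\hat Z|^2\big)\,d\xi.
\]
Now use $2S|\hat Z|\le(1+\eta)S^2+(1+\eta)^{-1}|\hat Z|^2$, with $\eta>0$ so small that $\eta N^2\le\nu/2$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop_norm} and Theorem~\ref{thm_freq}}

\begin{proof}[Proof of Proposition~\ref{prop_norm}]
Once $\varepsilon$ is fixed, (i) follows from Lemma~\ref{lem_bern} and $\int\phi_{k,y}^2=1$.

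For (ii), put $H=\phi_{k,y}h$ and $Z=\phi_{k,y}z$, and let $\|\cdot\|$ be the norm of $L_2(\bR^d)$. The constants below do not depend on $\varepsilon$. We have $|D^r\phi_{k,y}|\le N(\varepsilon2^k)^r\phi_{k,y}$ for $r=1,2$. Together with Lemma~\ref{lem_bern}, this shows that $H\in W_2^2$, $Z\in W_2^1$, and
\begin{gather*}
\|\phi_{k,y}Dh-DH\|\le N\varepsilon2^k\|H\|,\qquad\|\phi_{k,y}Dz-DZ\|\le N\varepsilon2^k\|Z\|,\\
\|\phi_{k,y}D^2h-D^2H\|\le N\varepsilon4^k\|H\|.
\end{gather*}
By Lemma~\ref{lem_garding}, the left-hand side of \eqref{eq_diss} is thus at most
\[
-c_1\big(\|DH\|^2+\|Z\|^2\big)+N_1\varepsilon\big(4^k\|H\|^2+\|Z\|^2\big).
\]
If $k\ge1$ and $\varepsilon$ is small, Lemma~\ref{lem_bern} gives
\[
\|DH\|\ge(N_0^{-1}-N\varepsilon)2^k\|H\|\ge(2N_0)^{-1}2^k\|H\|.
\]
With $c_2=c_1(2N_0)^{-2}\le1$, we obtain for every $k\ge0$ the upper bound
\[
-(c_2-N_1\varepsilon)\big(4^k\|H\|^2+\|Z\|^2\big)+1_{\{k=0\}}\|H\|^2.
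\]
It remains to require $N_1\varepsilon\le c_2/2$ and to take $\kappa=c_2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_freq}]
Put $h=\Delta_ku$ and $z=\Delta_kv$. The coefficients commute with $\Delta_k$. By Remark~\ref{rem_hilbert}, $h$ is an $\cH_k$-valued It\^o process with
\[
-dh=(a^{ij}D_{ij}h+\sigma^{il}D_iz^l-\lambda h+\Delta_kf)\,dt-z^l\,dW^l.
\]
It\^o's formula for the square of the Hilbert norm $|\cdot|_{k,y}$ gives $dR=Q\,dt+dM$, where $dM=2(h,z^l)_{k,y}dW^l$ and
\[
Q=-2(h,a^{ij}D_{ij}h+\sigma^{il}D_iz^l)_{k,y}+|z|_{k,y}^2+2\lambda R-2(h,\Delta_kf)_{k,y}.
\]
The process $Q$ is integrable. Since $\bE\sup_tR_t<\infty$, the Burkholder--Davis--Gundy inequality shows that $M$ is a martingale. We apply \eqref{eq_diss} at each $(t,\omega)$ and note that $2\lambda-1_{\{k=0\}}\ge\kappa\lambda$. This proves \eqref{eq_drift}.

By Young's inequality, $Q\ge\theta R+\kappa|z|_{k,y}^2-\theta^{-1}|\Delta_kf|_{k,y}^2$. Integrating $d(e^{-\theta s}R_s)$ over $[t,T]$ and conditioning on $\cF_t$ gives \eqref{eq_cond}. For the last assertion, use $|\cdot|_{k,y}\le\|\cdot\|_k$ on the right and take the supremum over $y\in\mathbb Q^d$ on the left. This suffices because $|h(t)|_{k,y}$ is continuous in $y$.
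\end{proof}

\section{A priori estimates}\label{sec_apriori}

\subsection{Coefficients independent of \texorpdfstring{$x$}{x}}

\begin{lemma}\label{lem_simple}
In the setting of Theorem~\ref{thm_freq}, fix $y$ and put $\Phi=|\Delta_kf|_{k,y}$. Then, for $\beta\in[0,1)$,
\begin{equation}\label{eq_simple_mean}
\begin{split}
&\mu\|\Delta_ku(y)\|_{\bH_\beta}+\mu^{1/2}\|\Delta_kv(y)\|_{\bH_\beta}\\
&\qquad\le N\Big(\mu^{(1-\beta)/2}\sup_x\|\Delta_kg(x)\|_{L_2}+\|\Phi\|_{\bH_\beta}\Big).
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{eq_simple_path}
\mu\|\Delta_ku(y)\|_{\bB}+\mu^{1/2}[\Delta_kv(y)]_\mu\le N\Big(\mu\sup_x\|\Delta_kg(x)\|_{L_\infty}+[\Phi]_\mu\Big).
\end{equation}
The constants do not depend on $k$, $\lambda$, $y$, or $T$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_norm}(i), it is enough to estimate $R^{1/2}$ and $|\Delta_kv|_{k,y}$ in place of $\Delta_ku(y)$ and $\Delta_kv(y)$.

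The right-hand side of \eqref{eq_cond} is at most $\sup_x\|\Delta_kg(x)\|_{L_\infty}^2+\theta^{-2}[\Phi]_\theta^2$. The norms $[\,\cdot\,]_\theta$ and $[\,\cdot\,]_\mu$ are comparable by Lemma~\ref{lem_norms}(i), so \eqref{eq_simple_path} follows.

To prove \eqref{eq_simple_mean}, put
\[
r(t)=\bE R_t,\qquad\zeta(t)=\bE|\Delta_kv(t)|_{k,y}^2,\qquad\varphi(t)=(\bE\Phi_t^2)^{1/2},\qquad w(t)=|T-t|^\beta,
\]
and let $J=\mu^{1-\beta}r(T)+\int_0^Tw\varphi^2dt$. Note that $r(T)\le\sup_x\|\Delta_kg(x)\|_{L_2}^2$. By \eqref{eq_drift}, the function $r$ is absolutely continuous and
\begin{equation}\label{eq_ode}
r'\ge2\theta r+\kappa\zeta-2r^{1/2}\varphi.
\end{equation}
Differentiating $(e^{-2\theta t}r+\eta)^{1/2}$, integrating over $[t,T]$, and letting $\eta\downarrow0$, we get
\begin{equation}\label{eq_sqrt}
r(t)^{1/2}\le e^{-\theta(T-t)}r(T)^{1/2}+\int_t^Te^{-\theta(s-t)}\varphi(s)\,ds.
\end{equation}
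The integral is at most $2\theta^{-1}$ times the Hardy--Littlewood maximal function of $\varphi1_{(0,T)}$. Since $w$ is an $A_2$ weight, the maximal operator is bounded on $L_2(\bR,w\,dt)$. Also $\int_0^Te^{-2\theta(T-t)}w\,dt\le N\mu^{-1-\beta}$. Hence
\begin{equation}\label{eq_r}
\mu^2\int_0^Twr\,dt\le NJ.
\end{equation}
Splitting the integral at $T-s=1/\mu$ shows that $\int_t^Te^{-2\theta(s-t)}w(s)^{-1}ds\le N\mu^{\beta-1}$. Thus \eqref{eq_sqrt} and the Cauchy--Schwarz inequality give $\sup r\le N\mu^{\beta-1}J$.

We now multiply \eqref{eq_ode} by $w$, integrate, and use \eqref{eq_r}. This gives
\[
\kappa\int_0^Tw\zeta\,dt\le\int_0^Twr'\,dt+N\mu^{-1}J.
\]
If $\beta=0$, the integral on the right is at most $r(T)\le\mu^{-1}J$. If $\beta>0$, we integrate by parts and split at $T-t=1/\mu$ to bound it by
\[
\beta\int_0^T(T-t)^{\beta-1}r\,dt\le\mu^{-\beta}\sup r+\mu\int_0^Twr\,dt\le N\mu^{-1}J.
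\]
In both cases $\mu\int_0^Tw\zeta\,dt\le NJ$. Together with \eqref{eq_r}, this proves \eqref{eq_simple_mean}.
\end{proof}

\subsection{General coefficients}

Let $\lambda\ge0$ and $\mu_k=4^k+\lambda$. We use three families of norms $\|\cdot\|_{(k)}$, $k\ge0$, each with an index $\tau$:
\[
\begin{array}{lll}
\text{(a)}&\|\cdot\|_{(k)}=\|\cdot\|_{\bH_\beta},&\tau=0;\\
\text{(b)}&\|\cdot\|_{(k)}=\|\cdot\|_{\bB},&\tau=0;\\
\text{(c)}&\|\cdot\|_{(k)}=[\,\cdot\,]_{\mu_k},&\tau=1.
\end{array}
\]
By Lemma~\ref{lem_norms}(i), each family satisfies
\begin{equation}\label{eq_compare}
\|F\|_{(k)}\le2^{\tau\max\{k-j,0\}}\|F\|_{(j)}.
\end{equation}
For a given family, put
\[
\cN_s(F)=\sup_{k\ge0}2^{ks}\sup_x\|\Delta_kF(x)\|_{(k)}.
\]
Since $\Delta_kDF=2^k(D\Psi)_k*\Delta_kF$, with $\Psi$ as in Lemma~\ref{lem_bern}, we have $\cN_s(DF)\le N\cN_{s+1}(F)$.

\begin{lemma}\label{lem_comm}
Let $\gamma>0$ and $\delta=\frac12\min\{\gamma,1\}$, and fix one of the three families. Let $A$ be a predictable matrix field whose $\Lambda^{\gamma+\tau}$ norm is at most $K$ for all $(t,\omega)$. Then, for $F\in\Lambda^\gamma(\bH)$, $k\ge0$, and $x,y\in\bR^d$,
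\begin{equation}\label{eq_comm}
\big\|\Delta_k\big((A-A(y))F\big)(x)\big\|_{(k)}\le N2^{-k\gamma}\langle2^k(x-y)\rangle\,\cN_{\gamma-\delta}(F).
\end{equation}
Moreover, $\cN_\gamma(AF)\le N\cN_\gamma(F)$. The constants depend only on $d,n,\gamma,K$.
\end{lemma}

\begin{proof}
The series $F=\sum_j\Delta_jF$ converges in $\bH$, uniformly in $x$. We estimate the terms $I_j=\Delta_k((A-A(y))\Delta_jF)(x)$ separately.

Let $j\ge k-3$. Since $|A(x')-A(y)|\le N|x'-y|^\delta$, inequality \eqref{eq_compare} gives
\begin{align*}
\|I_j\|_{(k)}&\le N2^{-j(\gamma-\delta)}\cN_{\gamma-\delta}(F)\int|\psi_k(x-x')||x'-y|^\delta dx'\\
&\le N2^{-j(\gamma-\delta)}2^{-k\delta}\langle2^k(x-y)\rangle\,\cN_{\gamma-\delta}(F).
\end{align*}
The sum over these $j$ is bounded by the right-hand side of \eqref{eq_comm}.

Let $j\le k-4$, and put $A'=\sum_{r\le k-4}\Delta_rA$. The product $(A'-A(y))\Delta_jF$ has spectrum in $\{|\xi|\le2^{k-2}\}$, so it is annihilated by $\Delta_k$. Hence $I_j=\Delta_k((A-A')\Delta_jF)(x)$. Since $|A-A'|\le N2^{-k(\gamma+\tau)}$, inequality \eqref{eq_compare} gives
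\[
\|I_j\|_{(k)}\le N2^{-k(\gamma+\tau)}2^{\tau(k-j)}2^{-j(\gamma-\delta)}\cN_{\gamma-\delta}(F).
\]
Summing over $j$ completes the proof of \eqref{eq_comm}. For the last assertion, take $y=x$ and add $A(x)\Delta_kF(x)$.
\end{proof}

Under Assumption~\ref{ass_coef} $(\gamma)$, the lemma shows that the operator
\begin{equation}\label{eq_bdd_mean}
\cL:\Lambda^{\gamma+2}(\bH)\times\Lambda^{\gamma+1}(\bH)\to\Lambda^\gamma(\bH)
\end{equation}
is bounded. Under the hypotheses of Theorem~\ref{thm_path}, so is
\begin{equation}\label{eq_bdd_path}
\cL:\Lambda^{\gamma+2}(\bB)\times\cC^{\gamma+1}\to\cC^\gamma.
\end{equation}
Here we use family (b) for the terms in $u$, and family (c) with $\lambda=0$ for the terms in $v$.

\begin{lemma}\label{lem_apriori}
Theorem~\ref{thm_mean}(i) holds. Under the hypotheses of Theorem~\ref{thm_path}, estimate \eqref{eq_path} holds for every solution for which its left-hand side is finite.
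\end{lemma}

\begin{proof}
\textbf{Step 1.} We prove \eqref{eq_mean} and \eqref{eq_path} together. For \eqref{eq_mean}, we measure $u$, $v$, and $f$ in family (a). For \eqref{eq_path}, we measure $u$ in family (b), and $v$ and $f$ in family (c). The symbols $\|\cdot\|_{(k)}$ and $\cN_s$ are read accordingly. Recall that the norms in (b) dominate those in (c).

Let $\lambda\ge1$. After multiplying $u$, $v$, and $f$ by $e^{-\lambda(T-t)}$, we may assume that the drift is $\cL(u,v)-\lambda u+f$. This changes each norm by at most a factor $e^{\lambda T}$. By assumption,
\[
U:=\sup_{k,y}2^{k\gamma}\big(\mu_k\|\Delta_ku(y)\|_{(k)}+\mu_k^{1/2}\|\Delta_kv(y)\|_{(k)}\big)<\infty.
\]
Since $\mu_k\ge\max\{4^k,\lambda\}$, we have
\begin{equation}\label{eq_lower}
\cN_{\gamma+2-\delta}(u)+\cN_{\gamma+1-\delta}(v)\le2\lambda^{-\delta/2}U.
\end{equation}

Fix $y$. The pair $(u,v)$ solves the equation of Theorem~\ref{thm_freq} with coefficients $(a,\sigma)(t,y)$ and free term
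\begin{align*}
f^y&=f+(a^{ij}-a^{ij}(y))D_{ij}u+(\sigma^{il}-\sigma^{il}(y))D_iv^l\\
&\quad+b^iD_iu+cu+q^lv^l\in\Lambda^\gamma(\bH).
\end{align*}
Apply \eqref{eq_comm} to the second and third terms, and the product estimate of Lemma~\ref{lem_comm} to the last three. In view of \eqref{eq_lower},
\[
2^{k\gamma}\|\Delta_kf^y(x)\|_{(k)}\le\cN_\gamma(f)+N\lambda^{-\delta/2}\langle2^k(x-y)\rangle\,U.
\]
We also have $\int\phi_{k,y}^2(x)\langle2^k(x-y)\rangle^2dx\le N\varepsilon^{-2}$. Thus Lemma~\ref{lem_norms}(ii) gives
\[
2^{k\gamma}\big\|\,|\Delta_kf^y|_{k,y}\big\|_{(k)}\le N\cN_\gamma(f)+N\lambda^{-\delta/2}U.
\]
We insert this in Lemma~\ref{lem_simple}, applied at the same point $y$, and take the supremum over $k$ and $y$. The result is
\[
U\le N(\lambda)\|g\|+N\cN_\gamma(f)+N\lambda^{-\delta/2}U,
\]
where $\|g\|$ is the norm appearing in \eqref{eq_mean} or \eqref{eq_path}, and the last constant does not depend on $\lambda$. Fix $\lambda$ so large that the last term can be absorbed. For this $\lambda$, the numbers $\mu_k$ and $4^k$ are comparable uniformly in $k$, and so are the norms $[\,\cdot\,]_{\mu_k}$ and $[\,\cdot\,]_{4^k}$. Both estimates follow.

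\textbf{Step 2.} We return to the original equation and estimate $u$ in $\Lambda^{\gamma+1}(\bS)$. Fix $k$ and $x$, and put $Y=\Delta_ku(x)$, $Z=\Delta_kv(x)$, and $G=\Delta_k(\cL(u,v)+f)(x)$. Then $-dY=G\,dt-Z^l\,dW^l$. It\^o's formula and the Burkholder--Davis--Gundy inequality yield
\[
\|Y\|_\bS^2\le N\big(\|Y_T\|_{L_2}^2+\|Y\|_\bH\|G\|_\bH+\|Z\|_\bH^2\big).
\]
By Step 1 and \eqref{eq_bdd_mean}, this is at most $N2^{-2k(\gamma+1)}(\|f\|_{\Lambda^\gamma(\bH)}+\|g\|_{\Lambda^{\gamma+1}(L_2)})^2$, as required.
\end{proof}

\begin{example}\label{ex_sharp}
Let $\gamma\le s<\gamma+1$. We show that the bound for $u$ in Theorem~\ref{thm_path} fails if only the $\Lambda^s$ norm of $\sigma$ is controlled. Take $d=m=n=1$, a large integer $L$, and
\[
\cL(u,v)=u_{xx}+\sigma v_x,\qquad\sigma(x)=L^{-s}\cos Lx.
\]
Then \eqref{eq_parab} holds with $\nu=1$, and $\|\sigma\|_{\Lambda^s}$ is bounded in $L$. Define
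\begin{align*}
U_0(r,x,w)&=e^{-L^2r/2}\sin x\,\sin Lw,\\
U_1(r,x,w)&=L^{-s-1}\big(e^{-L^2r/2}-e^{-3L^2r/2}\big)\cos x\,\cos Lx\,\cos Lw.
\end{align*}
These functions satisfy
\[
\partial_rU_0=\tfrac12\partial_w^2U_0,\qquad\partial_rU_1=\tfrac12\partial_w^2U_1-L^2U_1+\sigma\,\partial_x\partial_wU_0.
\]
Evaluate all functions at $(r,w)=(T-t,W_t)$. By It\^o's formula, $u=U_0+U_1$ and $v=\partial_w(U_0+U_1)$ solve \eqref{eq_main} with
\[
g=\sin x\,\sin LW_T,\qquad f=U_0-(\partial_x^2+L^2)U_1-\sigma\,\partial_x\partial_wU_1.
\]
The three terms of $f$ are trigonometric polynomials in $x$. Their sizes are $O(1)$, $O(L^{-s})$, $O(L^{1-2s})$, and their degrees are at most $1$, $L+1$, $2L+1$. Therefore
\[
\|f\|_{\Lambda^\gamma(\bB)}+\|g\|_{\Lambda^{\gamma+2}(L_\infty)}\le N\big(1+L^{\gamma-s}+L^{\gamma+1-2s}\big)=o(L^{\gamma+1-s}).
\]
On the other hand, consider the set where $1\le L^2(T-t)\le2$ and $|\cos LW_t|\ge1/2$, which has positive measure. There $U_1$ has frequencies $L\pm1$ and size comparable to $L^{-s-1}$. Hence $\|u\|_{\Lambda^{\gamma+2}(\bB)}\ge N^{-1}L^{\gamma+1-s}$ for large $L$.
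\end{example}

\section{Proofs of Theorems~\ref{thm_mean} and~\ref{thm_path}}\label{sec_solv}

In this section $(\cF_t)=(\cF^W_t)$. We begin with the Laplacian.

\begin{lemma}\label{lem_laplace}
Theorems~\ref{thm_mean}(ii) and~\ref{thm_path} hold when $\cL(u,v)=\Delta u$.
\end{lemma}

\begin{proof}
By the martingale representation theorem, for $\xi\in L_2$ and $G\in\bH$ there is a unique $(Y,Z)\in\bS\times\bH$ with
\[
Y_t=\xi+\int_t^TG\,ds-\int_t^TZ^l\,dW^l.
\]
The map $(\xi,G)\mapsto(Y,Z)$ is linear and bounded. When applied pointwise in $x$, it therefore commutes with convolutions.

Suppose first that $f$ and $g$ have spectrum in a closed ball. Start from $u_0=0$, and let $(u_{j+1},v_{j+1})(x)$ correspond to $\xi=g(x)$ and $G=\Delta u_j(x)+f(x)$. All iterates have spectrum in the same ball, where $\Delta$ acts as convolution with an integrable kernel. Thus $e_j(t)=\sup_x\bE|u_{j+1}(t,x)-u_j(t,x)|^2$ satisfies $e_{j+1}(t)\le N\int_t^Te_j\,ds$. It follows that the iterates converge in $\bS\times\bH$, uniformly in $x$. The limit has bounded spectrum, so it belongs to $\mathbf H^\gamma$, and it is a solution.

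For general data, solve the equation with $\sum_{k\le J}\Delta_kf$ and $\sum_{k\le J}\Delta_kg$. As $J\to\infty$, these data stay bounded in $\Lambda^\gamma(\bH)\times\Lambda^{\gamma+1}(L_2)$ and converge to $(f,g)$ in $\Lambda^{\gamma/2}(\bH)\times\Lambda^{\gamma/2+1}(L_2)$. By Theorem~\ref{thm_mean}(i), the solutions are bounded in $\mathbf H^\gamma$ and converge in $\mathbf H^{\gamma/2}$. Their limit is a solution in $\mathbf H^\gamma$. It is unique by \eqref{eq_mean}.

For data as in Theorem~\ref{thm_path}, multiply this solution by $e^{-(T-t)}$. Then \eqref{eq_simple_path} with $\lambda=1$ and Lemma~\ref{lem_norms} give \eqref{eq_path}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_mean} and~\ref{thm_path}]
Theorem~\ref{thm_mean}(i), and hence uniqueness, was proved in Lemma~\ref{lem_apriori}. For existence, put
\[
\cL_s(u,v)=(1-s)\Delta u+s\cL(u,v),\qquad s\in[0,1].
\]
By convexity, these operators satisfy Assumption~\ref{ass_coef} $(\gamma)$ with constants independent of $s$. Suppose that the equation for $\cL_{s_0}$ is solvable for all data, and let $\mathcal R(f,g)$ be its solution. By \eqref{eq_mean} and \eqref{eq_bdd_mean}, the map
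\[
(u,v)\mapsto\mathcal R\big(f+(\cL_s-\cL_{s_0})(u,v),\,g\big)
\]
is a contraction on $\Lambda^{\gamma+2}(\bH)\times\Lambda^{\gamma+1}(\bH)$ whenever $|s-s_0|$ is less than a constant independent of $s_0$. Its fixed point lies in $\mathbf H^\gamma$ and solves the equation for $\cL_s$. Starting from Lemma~\ref{lem_laplace}, we reach $s=1$ in finitely many steps.

For Theorem~\ref{thm_path}, run the same argument in $\Lambda^{\gamma+2}(\bB)\times\cC^{\gamma+1}$, using \eqref{eq_bdd_path} and the second assertion of Lemma~\ref{lem_apriori}. This produces a solution satisfying \eqref{eq_path}, which by uniqueness is the one found above. The almost sure bound follows from Lemma~\ref{lem_norms}(i) and Remark~\ref{rem_hilbert}.
\end{proof}

\section{Proof of Theorem~\ref{thm_mv}}\label{sec_mv}

In this section $n=1$ and $c=q=f=0$. Coefficients and solutions of \eqref{eq_main} are defined on the canonical Wiener space of $W$. They are transferred to other probability spaces by composition with $W$.

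Estimate \eqref{eq_mean} controls $D^2u$ and $Dv$ at deterministic points, whereas we need them along a diffusion. This is where random coefficients are essential: Assumption~\ref{ass_coef} is preserved under translation by an It\^o process.

\begin{lemma}\label{lem_along}
Let $\alpha>0$ and $\beta\in[0,1)$, and let Assumption~\ref{ass_coef} $(\alpha)$ hold. Suppose that $a,b,\sigma,g$ and each of their derivatives in $x$ are bounded, and let $(u,v)$ solve \eqref{eq_main}. Let $\bar W=(W,B)$ be an $(m+d)$-dimensional Wiener process for some filtration $(\cF_t)$. Let $X$ be adapted, with $dX=\eta\,dt+\varsigma\,d\bar W$ and $|\eta|+|\varsigma|\le K$. Then
\begin{equation}\label{eq_along}
\bE\int_0^T(T-t)^\beta\big(|Du|^2+|D^2u|^2+|v|^2+|Dv|^2\big)(t,X_t)\,dt\le N\,\bE\|g\|_{\Lambda^{\alpha+1-\beta}}^2,
\end{equation}
where $N$ depends only on $d,m,\alpha,\beta,\nu,K$, and an upper bound for $T$. Moreover, for $s\le T$,
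\begin{equation}\label{eq_dual}
\begin{split}
\bE_sg(X_T)-u(s,X_s)=\bE_s\int_s^T\Big[&\big(\tfrac12\varsigma\varsigma^T-a\big)^{ij}D_{ij}u+(\eta-b)^iD_iu\\
&+\sum_{l\le m}(\varsigma-\sigma)^{il}D_iv^l\Big](t,X_t)\,dt.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm_mean}, $(u,v)\in\mathbf H^r$ for every $r>0$. By Remark~\ref{rem_hilbert}, every derivative of $u$ is an $\cH$-valued It\^o process. Sobolev embedding then gives versions of $u$ and $v$ that are smooth in $x$. It also shows that each derivative $F$ of $u$ or $v$, of any order, satisfies
\begin{equation}\label{eq_local}
\sup_x\,\bE\int_0^T\sup_{|x'-x|\le R}|F(t,x')|^2dt<\infty,\qquad R>0.
\end{equation}
Extend $v$ and $\sigma$ by zero to the indices $m<l\le m+d$, and put
\[
\tilde u(t,x)=u(t,x+X_t),\qquad\tilde v^l(t,x)=(v^l+\varsigma^{il}D_iu)(t,x+X_t).
\]
The It\^o--Wentzell formula \cite[Theorem 3.3.1]{Ku90} gives
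\[
d\tilde u=\Big[-\cL(u,v)+\tfrac12(\varsigma\varsigma^T)^{ij}D_{ij}u+\eta^iD_iu+\varsigma^{il}D_iv^l\Big](t,x+X_t)\,dt+\tilde v^l\,d\bar W^l.
\]
Substitute $D_iv^l=D_i\tilde v^l-\varsigma^{jl}D_{ij}\tilde u$. We find that $(\tilde u,\tilde v)$ satisfies an equation of the form \eqref{eq_main}, driven by $\bar W$, with terminal value $\tilde g=g(\cdot+X_T)$ and coefficients
\[
\tilde a=a+\tfrac12\varsigma\varsigma^T-\sigma\varsigma^T,\qquad\tilde\sigma=\sigma-\varsigma,\qquad\tilde b=b-\eta,
\]
evaluated at $x+X_t$. Since
\[
2\xi\cdot\tilde a\xi-|\tilde\sigma^T\xi|^2=2\xi\cdot a\xi-|\sigma^T\xi|^2,
\]
Assumption~\ref{ass_coef} $(\alpha)$ holds with the same $\nu$ and a larger $K$. Also $\|\tilde g\|_{\Lambda^r(L_2)}^2\le\bE\|g\|_{\Lambda^r}^2$ for every $r>0$.

Suppose that $X$ is bounded. By \eqref{eq_local}, $\tilde u$ and $\tilde v$ are smooth $\bH$-valued functions with bounded derivatives. The equation then shows that the same is true of $\tilde u$ as an $\bS$-valued function. Hence $(\tilde u,\tilde v)\in\mathbf H^\alpha$, and Theorem~\ref{thm_mean}(i) applies. Evaluating $D\tilde u$, $D^2\tilde u$, $\tilde v$, and $D\tilde v$ at $x=0$ gives \eqref{eq_along}.

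For general $X$, apply this to $1_{\{|X_0|<R\}}X_{t\wedge\tau_R}$, where $\tau_R=\inf\{t:|X_t|\ge R\}$, and let $R\to\infty$ using Fatou's lemma. Finally, \eqref{eq_along} with $\beta=0$ shows that the drift and the stochastic integrand of $\tilde u(\cdot,0)$ belong to $\bH$. Taking conditional expectations gives \eqref{eq_dual}.
\end{proof}

Fix $\gamma\in(0,1)$ and $\pi_0\in\cP$. Call a predictable field $\Theta=(b,\sigma,\rho)$ on Wiener space \emph{admissible} if $|\Theta|\le K$, $\rho\rho^T\ge\nu I$, and $|\Theta(t,x)-\Theta(t,x')|\le K|x-x'|^\gamma$. We consider weak solutions of
\begin{equation}\label{eq_sde}
dX_t=b(t,W,X_t)\,dt+\sigma(t,W,X_t)\,dW_t+\rho(t,W,X_t)\,dB_t,\qquad X_0\sim\pi_0.
\end{equation}
For such a solution, let $\pi_t$ be the marginal at time $t$ of a regular conditional law of $X$ given $W$. We regard $\pi$ as a process on Wiener space. It is continuous in $t$. Since the increments of $W$ after time $t$ are independent of $\cF_t$, we have $\pi_t=\operatorname{Law}(X_t\mid\cF_t^W)$. In particular, $\pi$ is predictable.

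\begin{lemma}\label{lem_stab}
For admissible $\Theta$, equation \eqref{eq_sde} has a weak solution, and the law of $(X,W)$ is unique. If $\pi$ and $\pi'$ correspond to admissible fields $\Theta$ and $\Theta'$, then, for $t\le T$,
\begin{equation}\label{eq_stab}
\bE\,d_\gamma(\pi_t,\pi'_t)^2\le N\int_0^t(t-s)^{\gamma/2-1}\,\bE\sup_x|\Theta(s,x)-\Theta'(s,x)|^2\,ds,
\end{equation}
where $N=N(d,m,\gamma,\nu,K,T)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Existence follows from a standard compactness argument; compare \cite{JM81}. Let $\Theta_j$ be the mollification of $\Theta$ in $x$ at scale $1/j$, and let $X^j$ be the corresponding strong solution. The laws of $(X^j,W,B)$ are tight. By Skorokhod's theorem we may assume, along a subsequence, that copies $(X^j,W^j,B^j)$ converge uniformly to $(X,W,B)$ almost surely. Independence of increments passes to the limit, so $(W,B)$ is a Wiener process for the filtration generated by $(X,W,B)$.

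All $W^j$ have the same law. Hence Lusin's theorem shows that, for each $t$, $\Theta(t,W^j,\cdot)\to\Theta(t,W,\cdot)$ locally uniformly in probability. By the H\"older bound and bounded convergence,
\[
\Theta_j(t,W^j,X^j_t)\to\Theta(t,W,X_t)\quad\text{in }L_2(\Omega\times(0,T)).
\]
Stochastic integrals converge in probability when the Wiener processes converge uniformly and the integrands converge in $L_2(0,T)$, both in probability \cite[Lemma 2.1]{DGT11}. Thus $X$ solves \eqref{eq_sde}.

\textbf{Step 2.} We prove \eqref{eq_stab} for arbitrary weak solutions $X$ and $X'$. Denote the integral in \eqref{eq_stab} by $I$. Let $a_j,b_j,\sigma_j$ be the mollifications of $\frac12(\sigma\sigma^T+\rho\rho^T)$, $b$, and $\sigma$ at scale $1/j$. They differ from these fields by at most $Nj^{-\gamma}$. Since $\bA_{\nu,K}$ is convex, they satisfy Assumption~\ref{ass_coef} $(\gamma/2)$ with constants independent of $j$.

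Let $g$ be an $\cF_t^W$-measurable field that is bounded together with each of its derivatives in $x$. Let $(u_j,v_j)$ solve \eqref{eq_main} on $[0,t]$, with the mollified coefficients and terminal value $g$. We apply Lemma~\ref{lem_along} to $X'$ with $\alpha=\gamma/2$ and $\beta=1-\gamma/2$, so that $\alpha+1-\beta=\gamma$. By \eqref{eq_dual}, \eqref{eq_along}, and the Cauchy--Schwarz inequality, for $s\le t$,
\begin{equation}\label{eq_error}
\bE\big|\bE_sg(X'_t)-u_j(s,X'_s)\big|\le N\big(\bE\|g\|_{C^\gamma}^2\big)^{1/2}\big(I+j^{-2\gamma}\big)^{1/2}.
\end{equation}
The same bound holds for $X$, with $I$ replaced by $0$. The function $u_j(0,\cdot)$ is deterministic, so $\bE u_j(0,X_0)=\bE u_j(0,X'_0)$. Taking $s=0$ and letting $j\to\infty$, we obtain
\begin{equation}\label{eq_test}
\bE\int g\,d(\pi_t-\pi'_t)\le N\big(\bE\|g\|_{C^\gamma}^2\big)^{1/2}I^{1/2}.
\end{equation}

Choose functions $\varphi_1=0,\varphi_2,\ldots\in C_b^\infty(\bR^d)$ in the unit ball of $C^\gamma$ that are dense in it for locally uniform convergence. Let $\xi_r=\max_{i\le r}\int\varphi_i\,d(\pi_t-\pi'_t)$, and let $\iota$ be the first index attaining this maximum. With $g=\xi_r\varphi_\iota$, inequality \eqref{eq_test} gives $\bE\xi_r^2\le NI$. Since $\xi_r\uparrow d_\gamma(\pi_t,\pi'_t)$ as $r\to\infty$, we get \eqref{eq_stab}.

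\textbf{Step 3.} Let $0=t_0<t_1<\cdots$ be times in $[0,T]$. We show by induction on $r$ that $\Theta$ and $\pi_0$ determine the law of $(X_{t_0},\ldots,X_{t_r},W)$. For $r=0$, this holds because $X_0$ and $W$ are independent.

Let $\Xi$ be a bounded functional of $W$, let $\varphi\in C_b^\infty(\bR^d)$, and let $V$ be a bounded Borel function of $(X_{t_0},\ldots,X_{t_{r-1}})$. Use \eqref{eq_error} for $X$, with $t=t_r$, $s=t_{r-1}$, and $g=\varphi\,\bE[\Xi\mid\cF^W_{t_r}]$. Since $\bE[\Xi\mid\cF_{t_r}]=\bE[\Xi\mid\cF_{t_r}^W]$, we get
\[
\bE\big[V\varphi(X_{t_r})\Xi\big]=\bE\big[Vg(X_{t_r})\big]=\lim_{j\to\infty}\bE\big[Vu_j(t_{r-1},X_{t_{r-1}})\big].
\]
The fields $u_j$ are functionals of $W$ that do not depend on the chosen solution. The right-hand side is therefore determined by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_mv}]
Consider the predictable $\cP$-valued processes on Wiener space, identified when they agree for almost every $(t,\omega)$. For $\lambda>0$, they form a complete metric space under
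\[
\mathbf d(\pi,\pi')^2=\bE\int_0^Te^{-\lambda t}d_\gamma(\pi_t,\pi'_t)^2\,dt.
\]
For such a process $\pi$, the field $\Theta(t,x,\pi_t)$ is admissible. Let $\Gamma(\pi)$ be the conditional law process given by Lemma~\ref{lem_stab}. By \eqref{eq_stab} and Fubini's theorem,
\[
\mathbf d(\Gamma(\pi),\Gamma(\pi'))^2\le N\int_0^\infty e^{-\lambda s}s^{\gamma/2-1}ds\ \mathbf d(\pi,\pi')^2\le N\lambda^{-\gamma/2}\,\mathbf d(\pi,\pi')^2.
\]
For large $\lambda$, the map $\Gamma$ is a contraction and has a unique fixed point $\pi^*$. A weak solution of \eqref{eq_sde} with coefficients $\Theta(t,x,\pi_t^*)$ then solves \eqref{eq_mv}.

Conversely, for any weak solution of \eqref{eq_mv}, the process $\pi$ is a predictable functional of $W$ and a fixed point of $\Gamma$. Hence it equals $\pi^*$, and Lemma~\ref{lem_stab} determines the law of $(X,W)$.
\end{proof}

\end{document}
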